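\documentclass[oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper]{geometry}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks]{hyperref}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\cone}{cone}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\LM}{\widehat{\mathrm{Mod}}_A}
\newcommand{\Tors}{\mathrm{Comod}_{\Psi}^{I\text{-}\mathrm{tors}}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Dtors}{\D^{I\text{-}\mathrm{tors}}}
\newcommand{\Dcmpl}{\D^{I\text{-}\mathrm{cmpl}}}
\newcommand{\cA}{\mathcal{A}}
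\newcommand{\cB}{\mathcal{B}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\wF}{\widehat{F}}
\newcommand{\cotimes}{\mathbin{\widehat{\otimes}}}

\title{Complete modules and torsion comodules via the Koszul complex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Barthel, Heard, and Valenzuela which identifies the derived categories of $L$-complete modules and of torsion comodules with the categories of complete and of torsion complexes. Both halves follow from Nakayama's lemma and an Artin--Rees lemma for the Koszul complex, and both hold for every weakly proregular ideal. No local homology, local cohomology, or stable category of comodules is needed.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

A finitely generated ideal $I$ in a commutative ring $A$ gives rise to torsion and complete objects at two levels. Among modules there are the $I$-torsion modules and the abelian category $\LM$ of $L$-complete modules. In the derived category there are the subcategories $\Dtors(A)$ and $\Dcmpl(A)$, which are defined by generation and by orthogonality. The torsion notions also make sense for comodules over a Hopf algebroid $(A,\Psi)$, provided that $I$ is invariant. Barthel, Heard, and Valenzuela \cite[Thm.~3.7]{BHV20} showed that the second level is obtained by deriving the first.

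The aim of this paper is to prove their theorem by elementary means, in the following form.

\begin{thmx}[Theorem~\ref{thm:main}]\label{thm:A}
Let $(A,\Psi)$ be an Adams Hopf algebroid, and let $I\subseteq A$ be an invariant ideal generated by a finite weakly proregular sequence.
\begin{enumerate}
\item In the discrete case $\Psi=A$, the inclusion of $\LM$ in $\Mod_A$ induces an equivalence $\D(\LM)\simeq\Dcmpl(A)$, and this category is the right completion of $\D^-(\LM)$. A complex is $I$-complete exactly when its homology modules are $L$-complete.
\item The inclusion of the torsion comodules induces an equivalence $\D(\Tors)\simeq\Dtors(\Psi)$. A complex lies in $\Dtors(\Psi)$ exactly when its homology comodules are $I$-torsion.
\end{enumerate}
\end{thmx}

In \cite{BHV20}, part (2) is stated for regular sequences, which are a special case.

Here is the argument. Let $K$ be the Koszul complex on the generators of $I$. For a free module $F$ and an injective comodule $J$, the completion map and the inclusion of the torsion part,
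\[
F\longrightarrow\wF\qquad\text{and}\qquad TJ\longrightarrow J,
\]
become quasi-isomorphisms after tensoring with $K$. Since $K$ is a finite complex, the same holds for arbitrary unbounded complexes of such objects. If $F$ resolves a complete complex, or $J$ a torsion complex, Nakayama's lemma lets us cancel $K$. Then $\wF$ and $TJ$ are resolutions inside the smaller abelian categories, and they compute the same morphisms as $F$ and $J$.

The proof in \cite{BHV20} is considerably longer. Its first half rests on the theorem that local homology computes the derived functors of completion \cite{GM92,PSY14}, and on a spectral sequence. Its second half passes through the stable category of comodules, a torsion analogue of that category, and a second spectral sequence. It also uses that the torsion submodule of an injective module is injective, which can fail over non-Noetherian rings \cite[Ex.~1.7]{SS20}. We use none of these.

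The closest earlier work is that of Positselski \cite[Secs.~1--2]{Pos16}, who proved the equivalences for modules and weakly proregular ideals. He computes the derived functors of torsion and of a completion functor by \v{C}ech and telescope complexes, deduces that they have finite homological dimension, and extends them to unbounded complexes by means of adjusted modules. Our argument omits all three steps, because no derived functor of torsion or completion has to be computed or bounded. Further treatments of the complete case are due to Rezk \cite{Rez13}, Pol and Williamson \cite{PW22}, and Yekutieli \cite{Yek24}; completed semi-free resolutions are central in the last of these.

Most of the individual lemmas below are known in some form. Derived completeness and its Nakayama lemma are standard, see \cite[Sec.~3.4]{BS15} and \cite{Sta}. The first half of Proposition~\ref{prop:key} follows from \cite{GM92,PSY14}, and the second is equivalent to a result of Schenzel and Simon \cite[Prop.~1.4, Thm.~2.3]{SS20}. Lemma~\ref{lem:formal} is a variant of a criterion of Alonso, Jerem\'ias, and Lipman \cite[Sec.~5.2]{AJL99}. Our contribution is to derive Proposition~\ref{prop:key} directly from the definition of weak proregularity, to carry it over to comodules, and to observe that this statement about single modules suffices. All of these lemmas are proved here.

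Sections~\ref{sec:koszul} and~\ref{sec:derived} contain the proof of Theorem~\ref{thm:A}. Section~\ref{sec:complements} adds brief proofs of the other two theorems announced in the introduction of \cite{BHV20}, the $\Ext$-$I$ completeness criterion and the formula for the completion of a comodule.

\subsection*{Conventions}

Complexes are graded homologically and may be unbounded. The symbols $\otimes$ and $\Hom$ are underived, and are taken over $A$ unless the context indicates another category. Hopf algebroids are flat, so that comodules form a Grothendieck category \cite[Prop.~2.1]{BH18}.

For an abelian category $\cA$, we write $\D(\cA)$ for the stable $\infty$-category obtained from complexes by inverting quasi-isomorphisms, and $\D^-(\cA)$ for its right bounded part. These agree with the models used in \cite{BHV20}, by \cite[Thm.~1.3.4.4, Prop.~1.3.5.15]{Lur17}. Full faithfulness of an exact functor can be checked on homotopy categories, which are the classical derived categories.

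A complex $J$ is \emph{h-injective} if $\Hom(-,J)$ preserves acyclic complexes; h-projective and h-flat complexes are defined in the same way \cite{Spa88}. Every complex in a Grothendieck category has an h-injective resolution with injective terms \cite[Tag 079P]{Sta}. Every complex of modules has an h-projective resolution with free terms \cite[Cor.~11.4.27]{Yek20}.

\section{Koszul equivalences}\label{sec:koszul}

This section concerns modules only. We fix a commutative ring $A$ and an ideal $I=(x_1,\dots,x_n)$. For a module $M$, let $TM$ be the submodule of elements killed by a power of $I$, and let $\widehat M=\lim_kM/I^kM$. Both operations are applied to complexes degreewise. A module is \emph{torsion} if $TM=M$, or equivalently if $M[1/x_i]=0$ for all $i$.

\subsection{Nakayama's lemma}

Let $K=\bigotimes_i(A\xrightarrow{x_i}A)$ be the Koszul complex, placed in degrees $0,\dots,n$. Recall that the elements of $I$ act null-homotopically on $K$, and that $\Hom(K,Y)$ is a shift of $K\otimes Y$.

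\begin{defn}
A complex $N$ is \emph{$K$-acyclic} if $K\otimes N$ is acyclic. A map is a \emph{$K$-equivalence} if its cone is $K$-acyclic. A complex $Y$ is \emph{$I$-complete} if $\RHom(N,Y)\simeq0$ for all $K$-acyclic $N$. The $I$-complete complexes form the subcategory $\Dcmpl(A)\subseteq\D(A)$.
\end{defn}

This is the definition of \cite[Sec.~2.1]{BHV20}, as the $K$-acyclic complexes are the right orthogonal of the localizing subcategory generated by $K$.

A more concrete condition is easier to handle. Call $Y$ \emph{derived complete} if $\RHom(A[1/x_i],Y)\simeq0$ for all $i$. The module $A[1/x_i]$ has a two-term free resolution with differential $e_j\mapsto e_j-x_ie_{j+1}$, $j\in\N$. So the condition says that each of the maps
\[
\sigma_i\colon Y^{\N}\longrightarrow Y^{\N},\qquad (y_j)_j\longmapsto(y_j-x_iy_{j+1})_j,
\]
is a quasi-isomorphism. Since products of modules are exact, we read off two facts.
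\begin{enumerate}
\item[(a)] A complex is derived complete if and only if its homology modules are.
\item[(b)] Derived complete modules are closed under kernels, cokernels, and products. They include the modules killed by a power of $I$, for which $1-\sigma_i$ is nilpotent, and hence all modules $\widehat M$.
\end{enumerate}

\begin{lem}[Nakayama]\label{lem:nak}
Let $Y$ be a complex which has torsion homology or is derived complete. If $Y$ is $K$-acyclic, then it is acyclic.
\end{lem}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. Let $K'$ be the Koszul complex on $x_1,\dots,x_{n-1}$. Both hypotheses on $Y$ pass to cones, and therefore to $K'\otimes Y$. Since $K\otimes Y$ is acyclic, $x_n$ acts bijectively on each module $H=H_s(K'\otimes Y)$. If $H$ is torsion, this forces $H=0$. If $H$ is derived complete, then again $H=0$, because $(x_n^{-j}h)_j$ lies in the kernel of $\sigma_n$ for every $h\in H$. Thus $K'\otimes Y$ is acyclic, and induction applies.
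\end{proof}

\begin{lem}\label{lem:complete}
A complex is $I$-complete if and only if it is derived complete.
\end{lem}

\begin{proof}
The modules $A[1/x_i]$ are $K$-acyclic, which gives one implication. Conversely, let $Y$ be derived complete and let $N$ be $K$-acyclic. By adjunction, $\RHom(N,Y)$ is both derived complete and $K$-acyclic, so it vanishes by Lemma~\ref{lem:nak}.
\end{proof}

The next lemma is how we deal with unbounded complexes.

\begin{lem}\label{lem:degreewise}
Let $f\colon X\to Y$ be a chain map such that each $f_q\colon X_q\to Y_q$ is a $K$-equivalence. If $X$ and $Y$ both have torsion homology, or are both derived complete, then $f$ is a quasi-isomorphism.
\end{lem}

\begin{proof}
The complex $K\otimes\cone(f)$ is the total complex of a double complex with columns $K\otimes\cone(f_q)$. These columns are exact and lie in degrees $0,\dots,n+1$, so the total complex is acyclic. Now apply Lemma~\ref{lem:nak} to $\cone(f)$.
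\end{proof}

\subsection{An Artin--Rees lemma}

Put $I_k=(x_1^k,\dots,x_n^k)$; these ideals are cofinal with the powers of $I$. The Koszul complexes $K(k)$ on $x_1^k,\dots,x_n^k$ form a tower, in which $K(k+1)\to K(k)$ multiplies the basis vector $e_{i_1}\wedge\dots\wedge e_{i_s}$ by $x_{i_1}\cdots x_{i_s}$. A tower is \emph{pro-zero} if each term receives the zero map from some later term.

\begin{defn}
The sequence $x_1,\dots,x_n$ is \emph{weakly proregular} if the tower $(H_sK(k))_k$ is pro-zero for every $s\ge1$.
\end{defn}

For a regular sequence these modules vanish \cite[Thms.~16.1, 16.5]{Mat86}. We assume weak proregularity for the rest of this section.

\begin{lem}\label{lem:ar}
The tower $(H_s(K\otimes I_k))_k$ is pro-zero for every $s$.
\end{lem}

\begin{proof}
Call a tower of modules $(M_k)$ \emph{negligible} if all the towers $(H_s(K\otimes M_k))_k$ are pro-zero. If two terms of a short exact sequence of towers are negligible, the long exact sequence shows that the third is too.

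Let $C_s$, $Z_s$, $B_s$, and $H_s$ be the towers of chains, cycles, boundaries, and homology of the complexes $K(k)$ in degree $s\ge 0$. Suppose $s\ge1$. Then $H_s$ is negligible because it is pro-zero. The tower $C_s$ is negligible because its transition maps are matrices over $I$, and $I$ kills $H_*K$. The exact sequences
\[
0\to B_s\to Z_s\to H_s\to0\qquad\text{and}\qquad 0\to Z_s\to C_s\to B_{s-1}\to0
\]
now show that $B_{s-1}$ is negligible whenever $B_s$ is. Starting from $B_n=0$, we arrive at $B_0=(I_k)_k$.
\end{proof}

\begin{prop}\label{prop:key}
Let $F$ be a free module and $Q$ an injective module. Then $F\to\wF$ and $TQ\to Q$ are $K$-equivalences.
\end{prop}

\begin{proof}
The towers $H_s(K\otimes I_kF)\cong H_s(K\otimes I_k)\otimes F$ are pro-zero. Hence the map from the constant tower $H_s(K\otimes F)$ to the tower $H_s(K\otimes F/I_kF)$ has pro-zero kernel and cokernel. The latter tower therefore has limit $H_s(K\otimes F)$ and vanishing $\lim^1$. The complexes $K\otimes F/I_kF$ form a tower of surjections with limit $K\otimes\wF$, so the first claim follows from the Milnor sequence \cite[Thm.~3.5.8]{Wei94}.

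For the second claim, apply the exact functor $\colim_k\Hom(-,Q)$ to $0\to I_k\to A\to A/I_k\to0$. This gives $Q/TQ\cong\colim_k\Hom(I_k,Q)$, and so
\[
H_{-s}\Hom(K,Q/TQ)\cong\colim_k\Hom(H_s(K\otimes I_k),Q)=0.\qedhere
\]
\end{proof}

\section{Derived categories of complete and torsion objects}\label{sec:derived}

We now turn the two $K$-equivalences of Proposition~\ref{prop:key} into equivalences of derived categories. One formal lemma serves for both.

\subsection{Resolutions and the main theorem}

\begin{lem}\label{lem:formal}
Let $\cB$ be a full additive subcategory of an abelian category $\cA$, closed under kernels and cokernels. Suppose that every complex $M$ over $\cA$ with homology in $\cB$ admits quasi-isomorphisms
\[
M\longrightarrow J\longleftarrow J'
\]
such that $J$ is h-injective, $J'$ is a complex over $\cB$, and $\Hom(B,J'_q)\to\Hom(B,J_q)$ is bijective for all $B\in\cB$ and all $q$. Then $\D(\cB)\to\D(\cA)$ is fully faithful, and its essential image consists of the complexes with homology in $\cB$.
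\end{lem}

\begin{proof}
The description of the image is clear from $M\simeq J'$. For any complex $X$ over $\cB$ we have an isomorphism of complexes $\Hom(X,J')\cong\Hom(X,J)$. Taking $X$ acyclic shows that $J'$ is h-injective over $\cB$. For general $X$ we therefore get
\[
\pi_0\Hom_{\D(\cB)}(X,J')\cong H_0\Hom(X,J')\cong H_0\Hom(X,J)\cong\pi_0\Hom_{\D(\cA)}(X,J').
\]
Finally, if $M$ is itself a complex over $\cB$, then $M\to J$ lifts to a quasi-isomorphism $M\to J'$. So every object of $\D(\cB)$ is equivalent to one of the complexes $J'$.
\end{proof}

We recall the remaining terms of the theorem. If $F\to M$ is a free resolution of a module, then $L_0M=H_0(\wF)$. The module $M$ is \emph{$L$-complete} if the map $M\to L_0M$ induced by $F\to\wF$ is bijective, and $\LM$ is the full subcategory of such modules.

An ideal $I$ is \emph{invariant} for $(A,\Psi)$ if $\eta_L(I)\Psi=\eta_R(I)\Psi$. The category $\Tors$ consists of the comodules whose underlying module is torsion. We write $\D(\Psi)$ for the derived category of all comodules.

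The Hopf algebroid is \emph{Adams} if $\Psi$ is a filtered colimit of comodules that are finitely generated and projective over $A$. Comodules of that kind then generate the category of comodules \cite[Prop.~1.4.4]{Hov04}. Consequently every complex $Y$ of comodules has a resolution $P\to Y$ which is h-flat over $A$, and the derived tensor product of $X$ and $Y$ in $\D(\Psi)$ is represented by $X\otimes P$. The subcategory $\Dtors(\Psi)$ is the localizing tensor ideal generated by $A/I$.

\begin{thm}\label{thm:main}
Let $A$ be a commutative ring and $I$ an ideal generated by a weakly proregular sequence $x_1,\dots,x_n$.
\begin{enumerate}
\item The category $\LM$ is an abelian subcategory of $\Mod_A$ with enough projectives. Its inclusion induces an equivalence $\D(\LM)\simeq\Dcmpl(A)$, which exhibits $\Dcmpl(A)$ as the right completion of $\D^-(\LM)$. A complex is $I$-complete if and only if its homology modules are $L$-complete.
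\item Let $(A,\Psi)$ be an Adams Hopf algebroid for which $I$ is invariant. The inclusion of the torsion comodules induces an equivalence $\D(\Tors)\simeq\Dtors(\Psi)$. A complex lies in $\Dtors(\Psi)$ if and only if its homology is torsion.
\end{enumerate}
\end{thm}

\subsection{Complete modules}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
Let $F$ be a complex of free modules which is derived complete. The complex $\wF$ is also derived complete, by (a) and (b). Proposition~\ref{prop:key} and Lemma~\ref{lem:degreewise} give:
\[
F\longrightarrow\wF\quad\text{is a quasi-isomorphism.}\tag{$*$}
\]

Applying $(*)$ to a free resolution shows that every derived complete module is $L$-complete. Conversely, any module $L_0M$ is derived complete by (b). So $\LM$ is the category of derived complete modules, and in particular it is closed under kernels and cokernels. By (a) and Lemma~\ref{lem:complete}, the $I$-complete complexes are those with homology in $\LM$.

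Next, let $E$ be a free module and $B\in\LM$. The cone of $E\to\widehat E$ is $K$-acyclic and $B$ is $I$-complete, so
\[
\Hom(\widehat E,B)\cong\Hom(E,B).\tag{$**$}
\]
Thus the modules $\widehat E$ provide enough projectives in $\LM$.

Now let $M$ be a complex with homology in $\LM$, and choose an h-projective resolution $F\to M$ with free terms. By $(*)$ and $(**)$, the maps $M\leftarrow F\to\wF$ satisfy the hypothesis of Lemma~\ref{lem:formal} for the opposite categories of $\LM\subseteq\Mod_A$. Hence $\D(\LM)\simeq\Dcmpl(A)$.

It remains to identify the right completion, which by definition is the limit of the categories $\D^-(\LM)_{\ge-m}$ along the truncation functors. The category $\D(A)$ is right complete \cite[Prop.~1.3.5.21]{Lur17}, that is, $\D(A)\simeq\lim_m\D(A)_{\ge-m}$. Since completeness is a condition on homology, a complex is $I$-complete if and only if all its truncations $\tau_{\ge-m}$ are. So this equivalence restricts to
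\[
\Dcmpl(A)\simeq\lim_m\Dcmpl(A)_{\ge-m}\simeq\lim_m\D^-(\LM)_{\ge-m},
\]
where the second step uses that $\D(\LM)\simeq\Dcmpl(A)$ preserves homology.
\end{proof}

\subsection{Torsion comodules}

For a module $N$, the extended comodule $\Psi\otimes N$ is formed using $\eta_R$, and $A$ acts on it through $\eta_L$. Write $N[I^k]$ for the submodule of elements killed by $I^k$. By invariance, $\eta_L(I^k)$ and $\eta_R(I^k)$ kill the same elements of the $\Psi$-module $\Psi\otimes N$. As $\Psi$ is flat and $I^k$ is finitely generated, it follows that
\[
(\Psi\otimes N)[I^k]=\Psi\otimes N[I^k]\qquad\text{and}\qquad T(\Psi\otimes N)=\Psi\otimes TN.
\]
Since coactions are $A$-linear, $M[I^k]$ and $TM$ are therefore subcomodules of any comodule $M$.

\begin{lem}\label{lem:injective}
If $J$ is an injective comodule, then $TJ\to J$ is a $K$-equivalence.
\end{lem}

\begin{proof}
Embed the underlying module of $J$ in an injective module $Q$. The monomorphism of comodules $J\to\Psi\otimes J\to\Psi\otimes Q$ splits, so $J/TJ$ is a retract of $\Psi\otimes N$, where $N=Q/TQ$. It suffices to show that $Y=K\otimes\Psi\otimes N$ is acyclic.

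This is a complex of $\Psi$-modules whose homology is killed by $\eta_L(I)$, and hence by $\eta_R(I)$. Regard it as a complex of $A$-modules through $\eta_R$. Then it has torsion homology. Moreover
\[
Y\otimes K\cong(K\otimes\Psi)\otimes(N\otimes K)
\]
is acyclic, because $N\otimes K$ is acyclic by Proposition~\ref{prop:key} and $K\otimes\Psi$ is a finite complex of flat modules. By Lemma~\ref{lem:nak}, $Y$ is acyclic.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
Let $\mathcal H\subseteq\D(\Psi)$ be the subcategory of complexes with torsion homology. Given $M\in\mathcal H$, choose an h-injective resolution $M\to J$ with injective terms. By Lemmas~\ref{lem:injective} and~\ref{lem:degreewise}, $TJ\to J$ is a quasi-isomorphism. Every map from a torsion comodule to $J_q$ lands in $TJ_q$. So Lemma~\ref{lem:formal} applies with $J'=TJ$, and gives $\D(\Tors)\simeq\mathcal H$.

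We must still show that $\mathcal H=\Dtors(\Psi)$. A complex $X$ lies in $\mathcal H$ if and only if each $X[1/x_i]$ is acyclic. This condition is preserved by shifts, cones, sums, and tensoring with h-flat complexes, and it holds for $A/I$. Hence $\Dtors(\Psi)\subseteq\mathcal H$.

For the reverse inclusion, first let $Y$ be a complex of comodules killed by $I$. An h-flat resolution $P\to Y$ factors through $A/I\otimes P$. So $Y$ is a retract of $A/I\otimes P$ in $\D(\Psi)$, and lies in $\Dtors(\Psi)$. Now any object of $\mathcal H$ is represented by a complex $X$ of torsion comodules. The quotients $X[I^{k+1}]/X[I^k]$ are killed by $I$, so each $X[I^k]$ lies in $\Dtors(\Psi)$ by induction. Their union $X$ does as well, by the exact telescope sequence
\[
0\longrightarrow\bigoplus_kX[I^k]\longrightarrow\bigoplus_kX[I^k]\longrightarrow X\longrightarrow0.\qedhere
\]
\end{proof}

\begin{rem}
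The Adams condition served only to provide the derived tensor product. The equivalence $\D(\Tors)\simeq\mathcal H$ holds for every flat Hopf algebroid.
\end{rem}

\begin{rem}
Local homology and local cohomology are inverse equivalences between $\Dtors(A)$ and $\Dcmpl(A)$; see \cite{DG02} and \cite[Thm.~3.11]{BHV18}. For weakly proregular $I$, Theorem~\ref{thm:main} turns this into the tilting equivalence $\D(\Mod_A^{I\text{-}\mathrm{tors}})\simeq\D(\LM)$ of \cite{Pos16} and \cite[Cor.~3.8]{BHV20}.
\end{rem}

\section{Two complements}\label{sec:complements}

The results of this section are \cite[Thms.~2.17 and 1.12]{BHV20}. Neither is needed for Theorem~\ref{thm:main}.

\subsection{The Ext criterion}

The following extends the $\Ext$-$p$ completeness criterion of Bousfield and Kan \cite[Ch.~VI]{BK72}.

\begin{thm}
Let $I$ be generated by a regular sequence $x_1,\dots,x_n$, and put $N_i=x_i^{-1}A/(x_1,\dots,x_{i-1})$. A module $M$ is $L$-complete if and only if $\Ext^q_A(N_i,M)=0$ for all $1\le i\le n$ and $q\ge0$.
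\end{thm}

\begin{proof}
Put $Y_i=\RHom(A[1/x_i],M)$. We have seen that $M$ is $L$-complete if and only if all the $Y_i$ vanish. The Koszul complex $K^{(i)}$ on $x_1,\dots,x_{i-1}$ resolves $A/(x_1,\dots,x_{i-1})$, so
\[
\RHom(N_i,M)\simeq\Hom(K^{(i)},Y_i).
\]
This proves necessity. Conversely, suppose that the $\Ext$ groups vanish and, inductively, that $Y_1,\dots,Y_{i-1}$ vanish. Then $M$, and hence $Y_i$, is derived complete with respect to $x_1,\dots,x_{i-1}$. Lemma~\ref{lem:nak} for this shorter sequence gives $Y_i\simeq0$.
\end{proof}

\subsection{Completion for comodules}

Let $I$ be any finitely generated invariant ideal. For a comodule $M$, put $M_k=M/I^kM$ and $N=\widehat M$, and let $C^I_\Psi M$ be the limit of the $M_k$ in the category of comodules. Since $N/I^kN=M_k$ \cite[Tag 05GG]{Sta}, the completed tensor products are
\[
\Psi\cotimes N=\lim_k\Psi\otimes M_k\qquad\text{and}\qquad\Psi\cotimes\Psi\cotimes N=\lim_k\Psi\otimes\Psi\otimes M_k.
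\]
The coactions of the $M_k$ induce an injection $\widehat\psi\colon N\to\Psi\cotimes N$, making $N$ a complete comodule. Consider the natural maps
\[
j\colon\Psi\otimes N\to\Psi\cotimes N\qquad\text{and}\qquad j'\colon\Psi\otimes(\Psi\cotimes N)\to\Psi\cotimes\Psi\cotimes N.
\]
The Hopf algebroid is \emph{true-level} if these two maps are injective for all complete comodules \cite[Def.~1.9]{BHV20}. One defines $\iota N$ as the pullback of $\widehat\psi$ and $j$. Thus $\iota N=j^{-1}(\widehat\psi N)$, and its coaction is inherited from $\Psi\otimes N$.

\begin{thm}
If $(A,\Psi)$ is true-level, then $\iota\widehat M$ is a subcomodule of $\Psi\otimes\widehat M$ which is naturally isomorphic to $C^I_\Psi M$.
\end{thm}

\begin{proof}
The coaction $\psi$ identifies $M_k$ with the equalizer of the comodule maps
\[
\Delta\otimes1,\ 1\otimes\psi\colon\ \Psi\otimes M_k\rightrightarrows\Psi\otimes\Psi\otimes M_k.
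\]
The extended comodule functor is a right adjoint, and limits commute with equalizers. So, as in Hovey's construction of limits \cite[Prop.~1.2.2]{Hov04}, $C^I_\Psi M$ is the equalizer of two comodule maps $\Psi\otimes N\rightrightarrows\Psi\otimes(\Psi\cotimes N)$. By flatness it is computed on underlying modules. Since $j'$ is injective, an element $u$ lies in this equalizer if and only if its image in each $\Psi\otimes M_k$ lies in $\psi(M_k)$. That is the condition $j(u)\in\widehat\psi N$.
\end{proof}

\end{document}
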